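\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf\Gamma}
\newcommand{\ii}{\textup{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uz}{\underline{z}}
\newcommand{\ua}{\underline{a}}

\begin{document}

\title[A direct approach to complex hypergeometric functions]
{A direct approach to complex hypergeometric functions and their many-body problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complex hypergeometric equation, the integrability and Hermiticity of the related rational $N$-body Hamiltonian, and the complex Selberg integral of Sarkissian and Spiridonov are derived directly. No elliptic or hyperbolic identity, summation formula, or integrability theorem is assumed.
\end{abstract}

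\maketitle

\tableofcontents

\section{Introduction}

The elliptic difference Hamiltonian of Ruijsenaars \cite{R87} was extended by van Diejen \cite{vD} to a model with eight external couplings, whose integrals of motion were built by Komori and Hikami \cite{KH}. Spiridonov \cite{spi:tmf} identified a special one-particle eigenvalue problem of this model with the elliptic hypergeometric equation. In \cite{SS}, Sarkissian and Spiridonov carried this picture over to hypergeometric functions of the complex field.

Their argument starts from three elliptic results. These are the hypergeometric equation, obtained from the elliptic beta integral and the $W(E_7)$ symmetry, the Komori--Hikami theorem, and the elliptic Selberg integral \cite{vDS,rai:trans}. The integrals then pass through two singular limits, justified in \cite{rai:limits} and \cite{SS:endless}. The later papers \cite{DSS,SS:roots} also proceed by degeneration. The closest direct results known to us are those of Neretin \cite{Ner} and of Derkachov and Manashov \cite{DM}. Neretin evaluated a univariate beta integral by means of a unitary index transform. Derkachov and Manashov evaluated the type I integrals, which include the case $N=1$ of \eqref{selberg} below, using the multiple summation theorems of Milne and Gustafson. The purpose of this paper is to prove the results of \cite{SS} without any of these tools.

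We work with pairs
$$
a=(a|a')=\big(\tfrac{\ii x+n}{2}\big|\tfrac{\ii x-n}{2}\big),\qquad
[a]=a-a'=n,\qquad \sigma(a)=\textup{Re}(a+a')=-\textup{Im}\,x,
$$
and put $e=(1|0)$, $e'=(0|1)$, $\mathbf 1=e+e'$. In rational expressions an unprimed letter stands for the first component of a pair. For $[a]\in\Z$ the complex gamma function is
$$
\G(a)=\G(x,n)=\frac{\Gamma(a)}{\Gamma(1-a')},
$$
and signs $\pm$ in its argument mean the product over all choices. For $\mu=0,\frac12$ (taken modulo $1$) set
$$
\Lambda_\mu=\big\{z=\big(\tfrac{\ii u+m}{2}\big|\tfrac{\ii u-m}{2}\big):\ u\in\R,\ m\in\Z+\mu\big\},\qquad
\int f\,Dz=\frac1{8\pi}\sum_{m\in\Z+\mu}\int_\R f\,du.
$$
Take $M=6$ or $8$ and pairs $t,a_1,\ldots,a_M$ with $[t]\in\Z$, $[a_\ell]\in\Z+\mu$ and $\sigma(t),\sigma(a_\ell)>0$. They define a density on $\Lambda_\mu^N$,
\begin{equation}\label{Delta}
\Delta(\uz)=\prod_{1\le j<k\le N}\frac{\G(t\pm z_j\pm z_k)}{\G(\pm z_j\pm z_k)}\prod_{j=1}^Nw(z_j),\qquad
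w(z)=-4zz'\prod_{\ell=1}^M\G(a_\ell\pm z),
\end{equation}
where $-4zz'=u^2+m^2$. The balancing condition is
\begin{equation}\label{bal}
(2N-2)t+\sum_{\ell=1}^Ma_\ell=\big(\tfrac M2-2\big)\mathbf 1.
\end{equation}

The paper \cite{SS} has no numbered theorems. We take its main result to consist of the following three assertions, and we prove all of them.

\medskip\noindent
{\bf A.} {\em Let $N=1$, $M=8$, and assume \eqref{bal}. The function
$$
\mathcal F(\ua)=\frac{\int w(z)\,Dz}{\G(a_6\pm a_8)\G(a_7\pm a_8)},
$$
continued meromorphically, satisfies
\begin{equation}\label{eq}
\mathcal B(\ua)\big(\mathcal F(a_6+e,a_7-e)-\mathcal F(\ua)\big)+(a_6\leftrightarrow a_7)+\mathcal F(\ua)=0,
\end{equation}
$$
\mathcal B(\ua)=\frac{(a_6-a_8-1)(a_6+a_8)(a_8-a_6)}{(a_6-a_7)(a_7-a_6-1)(a_7+a_6-1)}
\prod_{k=1}^5\frac{a_7+a_k-1}{a_8+a_k}.
$$
It also satisfies this equation with the shift $e'$ and the potential $\mathcal B(\ua')$. Both equations hold for the rational counterpart $\mathcal R$ of $\mathcal F$ defined in Section \ref{sec:rat}.}

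\medskip\noindent
{\bf B.} {\em Let $M=8$, let $T_j$ be the shift $z_j\to z_j+e$, and put
\begin{equation}\label{H}
\mathcal H=\sum_{j=1}^N\Big(B_j(\uz)(T_j-1)+B_j(-\uz)(T_j^{-1}-1)\Big),
\end{equation}
$$
B_j(\uz)=\frac{\prod_{\ell=1}^8(a_\ell+z_j)}{2z_j(2z_j+1)}
\prod_{k\ne j}\frac{(t+z_j+z_k)(t+z_j-z_k)}{(z_j+z_k)(z_j-z_k)}.
$$
Under condition \eqref{bal}, $\mathcal H$ is one of $N$ algebraically independent commuting operators. The rational Ruijsenaars Hamiltonian is integrable in the same sense. With or without \eqref{bal}, $\mathcal H$ is symmetric with respect to $\langle\varphi,\psi\rangle=\frac1{N!}\int\varphi\psi\Delta\,D\uz$ on the functions specified in Section \ref{sec:N}.}

\medskip\noindent
{\bf C.} {\em For $M=6$, under condition \eqref{bal},}
\begin{equation}\label{selberg}
\frac1{N!}\int\Delta\,D\uz=(-1)^{[t]\frac{N(N-1)}2}
\prod_{j=1}^N\Big(\frac{\G(jt)}{\G(t)}\prod_{1\le\ell<s\le6}\G\big((j-1)t+a_\ell+a_s\big)\Big).
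\end{equation}

After the preliminaries of Section \ref{sec:gamma}, the three assertions are proved independently of each other.

\section{Complex gamma function and the shift of contours}\label{sec:gamma}

The recurrence and reflection formulas for Euler's gamma function give
\begin{equation}\label{rec}
\G(a+e)=a\,\G(a),\qquad \G(a+e')=-a'\,\G(a),\qquad \G(a'|a)=(-1)^{[a]}\G(a|a'),
\end{equation}
\begin{equation}\label{refl}
\G(a)\G(\mathbf 1-a)=(-1)^{[a]},\qquad \frac1{\G(\pm a)}=-(-1)^{[a]}aa'.
\end{equation}
The poles of $\G(a)$ lie at $a,a'\in\Z_{\le0}$ and its zeros at $a,a'\in\Z_{\ge1}$. So it is holomorphic for $\sigma(a)>0$ and has no zeros for $\sigma(a)<2$.

If the two components of all pairs are interchanged, the signs arising from \eqref{rec} cancel in $\Delta$, in $\mathcal F$ and, by \eqref{bal}, on the right-hand side of \eqref{selberg}. We call this the mirror symmetry. It turns each statement about the shift $e$ into one about $e'$. In particular, it maps \eqref{H} to the Hamiltonian as written in \cite{SS}.

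Put $\|z\|=1+|z|$. As $z\to\infty$ in $\Lambda_\mu$ we have, locally uniformly in $a$,
\begin{equation}\label{stirling}
\G(a+z)=O\big(\|z\|^{\sigma(a)-1}\big),
\end{equation}
cf. \cite{Ner}. Indeed, $z'=-\bar z$, so $|\G(a+z)|=|\Gamma(a+z)/\Gamma(1-\overline{a'}+z)|$. Stirling's formula applies for $\textup{Re}\,z\ge0$, and the last relation in \eqref{rec} covers $\textup{Re}\,z\le0$. A bounded imaginary part of $u$ can be absorbed into $a$.

Thus $\G(t\pm x)/\G(\pm x)=O(\|x\|^{2\sigma(t)})$. Since $\|x\pm y\|\le\|x\|\,\|y\|$, condition \eqref{bal} gives
\begin{equation}\label{decay}
w(z)=O\big(\|z\|^{-6-4(N-1)\sigma(t)}\big),\qquad \Delta(\uz)=O\Big(\prod_j\|z_j\|^{-6}\Big).
\end{equation}
The integrals in A and C therefore converge absolutely and are holomorphic in the continuous parameters. We shall also need the function
\begin{equation}\label{chi}
\chi(x)=\frac{t+x}{x}\,\frac{\G(t\pm x)}{\G(\pm x)}=-(-1)^{[x]}x'\,\G(t+e+x)\G(t-x)=\chi(-x-e).
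\end{equation}
It is holomorphic and $O(\|x\|^{2\sigma(t)})$ in the strip $-1\le\sigma(x)\le0$.

Our basic analytic tool is the shift rule
\begin{equation}\label{shift}
\int f(\uz)\,D\uz=\int f(\uz-\kappa e)\,D\uz,\qquad \kappa\in\{0,\tfrac12,1\}^N,
\end{equation}
where $z_j\in\Lambda_\mu$ on the left and $z_j\in\Lambda_{\mu+\kappa_j}$ on the right. It holds if $f(\underline u+s\kappa,\underline m)$ is holomorphic in $s$ for $0\le\textup{Im}\,s\le1$ and is uniformly $O(\prod_j\|z_j\|^{-2-\epsilon})$ there for some $\epsilon>0$. Indeed, the integral of this function is holomorphic in $s$ and independent of $\textup{Re}\,s$, hence constant. It remains to compare $s=0$ with $s=\ii$ and relabel the $m_j$.

\section{Complex hypergeometric equation}\label{sec:eq}

Put $b_6=a_6-e$, $b_7=a_7-e$, and $b_\ell=a_\ell$ otherwise. For general parameters $\mathcal F$ is defined by deforming finitely many of the contours, which gives its meromorphic continuation. So it suffices to prove \eqref{eq} on the nonempty open set where all $\sigma(b_\ell)>0$. Let
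$$
Q(z)=\prod_{\ell=1}^8(b_\ell+z),\qquad P(z)=\frac{Q(z)-Q(-z)}{2z}.
$$
By \eqref{bal} the first components of the $b_\ell$ sum to zero. Therefore $P$ has degree at most two in $z^2$.

Consider the function
$$
g(z)=z'\prod_{\ell=1}^8\G(b_\ell+e+z)\G(b_\ell-z).
$$
It is holomorphic and $O(\|z\|^{-3})$ for $-1\le\sigma(z)\le0$. By \eqref{rec},
\begin{equation}\label{tel}
g(z)-g(z-e)=2zz'P(z)\prod_{\ell=1}^8\G(b_\ell\pm z),
\end{equation}
and by \eqref{shift} the integral of this expression vanishes. We claim that this is already equation \eqref{eq}.

Put $p_x(z)=(x^2-z^2)/(x^2-a_8^2)$. Raising the sixth or seventh parameter from $x$ to $x+e$ multiplies the normalized integrand of $\mathcal F$ by $p_x(z)$. Hence the left-hand side of \eqref{eq} is obtained by inserting the polynomial
$$
\widetilde P=\mathcal B(\ua)\,p_{b_6}(p_{a_6}-p_{b_7})+(6\leftrightarrow7)+p_{b_6}p_{b_7}
$$
into the integral $\mathcal F(\underline b)$. This polynomial also has degree at most two in $z^2$. At $z=a_8$ all $p_x$ equal $1$, so $\widetilde P(a_8)=1$. At $z=b_7$ only one product survives:
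$$
\widetilde P(b_7)=\mathcal B(\ua)\frac{(b_6^2-b_7^2)(a_6^2-b_7^2)}{(b_6^2-a_8^2)(a_6^2-a_8^2)}
=\frac{b_6+b_7}{b_6+a_8}\prod_{k=1}^5\frac{b_7+a_k}{a_8+a_k}=\frac{P(b_7)}{P(a_8)}.
$$
The last step uses $P(b_s)=\prod_{\ell\ne s}(b_s+b_\ell)$. The point $z=b_6$ is symmetric to this one. For generic parameters the quadratics $\widetilde P$ and $P/P(a_8)$ thus agree at three values of $z^2$, so they coincide. This proves \eqref{eq}, and the mirror symmetry gives the second equation.

To obtain the symmetric form of \eqref{eq}, take $\beta_1,\ldots,\beta_8$ with $\sum\beta_\ell=2$ and $\beta_8=\beta_7+1$. Write the first components as
$$
a_k=1-\beta_k-c\quad(k\le5),\qquad a_{6,7}=c\pm z,\qquad a_8=c-\beta_8,\qquad c=\tfrac12(\beta_6+\beta_8).
$$
Substitution gives
$$
\mathcal B(\ua)\prod_{k=1}^6(\beta_k+\beta_7)=\frac{\prod_{\ell=1}^8(\beta_\ell+z)}{2z(2z+1)}.
$$
So $\mathcal F$, as a function of $z$, is an eigenfunction of the one-particle Hamiltonian \eqref{H} with couplings $\beta_\ell$. The eigenvalue is $-\prod_{k=1}^6(\beta_k+\beta_7)$.

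\section{Rational hypergeometric equation}\label{sec:rat}

In this section only, the sum of the components of a pair is discrete instead of their difference:
$$
a_\ell=\big(\tfrac{n_\ell+\ii s_\ell}2\big|\tfrac{n_\ell-\ii s_\ell}2\big),\qquad
z=\big(\tfrac{n+\ii y}2\big|\tfrac{n-\ii y}2\big),\qquad n,n_\ell\in\Z+\mu,\qquad \sum_{\ell=1}^8a_\ell=(2|2).
$$
The role of $\G$ is played by the Pochhammer symbol $G(a)=(1-a)_{a+a'-1}=\Gamma(a')/\Gamma(1-a)$, and
$$
\mathcal R(\ua)=\frac{1}{8\pi\,G(a_6\pm a_8)G(a_7\pm a_8)}\sum_{n\in\Z+\mu}\int4zz'\prod_{\ell=1}^8G(a_\ell\pm z)\,dy.
$$
The contour separates the poles of the factors $G(a_\ell+z)$ from those of the factors $G(a_\ell-z)$.

We may take the $s_\ell$ generic. The integrands are rational and $O(y^{-6})$. Up to a fixed constant, the sum of integrals is therefore the sum over $n$ of the residues at all points $z\in\bigcup_\ell(-a_\ell+\Z)$.

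Apply this residue sum to the function $g$ of Section \ref{sec:eq} with $\G$ replaced by $G$, which is $O(y^{-3})$. As in \cite{SS:rat}, only finitely many $n$ contribute. For large positive $n$ the factors containing $+z$ are polynomials, so there are no residues to take. For large negative $n$ the factors containing $-z$ are polynomials, so we take all the residues, and their sum is zero. The shift $z\to z-e$ merely relabels the terms of this finite sum, which is the analogue of \eqref{shift}.

Since $G(a+e)=-aG(a)$ and the minus signs occur in pairs, identity \eqref{tel} and the rest of Section \ref{sec:eq} apply without change. The mirror symmetry follows from $G(a'|a)=(-1)^{a+a'-1}G(a|a')$. Assertion A is proved.

\section{Rational difference integrable $N$-body problems}\label{sec:N}

In \cite{SS} the integrals of motion are taken from \cite{vD,KH}. Here we construct them by prescribing their poles. The description of van Diejen's operators by regularity conditions, and the idea of deriving commutativity from self-adjointness, come from Rains's elliptic theory \cite[Section 7]{rai:daha}. We use none of the results of that theory.

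Only first components enter the operators, and $T_j$ acts on their coefficients by $z_j\to z_j+1$. So we may compute with ordinary difference operators with rational coefficients. Let $W$ be the group of signed permutations and $\xi_1,\ldots,\xi_N$ the standard basis of $\Z^N$. The roots $\alpha(\uz)=\pm2z_j,\ \pm z_j\pm z_k$ have coroots $\alpha^\vee=\pm\xi_j,\ \pm\xi_j\pm\xi_k$. For $\kappa\in\Z^N$ and $n_+=\max(n,0)$, put
$$
V_\kappa=\prod_{j,\pm}\frac{\prod_{\ell=1}^8(a_\ell\pm z_j)_{(\pm\kappa_j)_+}}{(\pm2z_j)_{(\pm2\kappa_j)_+}}
\prod_{\alpha=\pm z_j\pm z_k,\ j<k}\frac{(t+\alpha(\uz))_{\alpha(\kappa)_+}}{(\alpha(\uz))_{\alpha(\kappa)_+}},
\qquad T^\kappa=\prod_jT_j^{\kappa_j}.
$$
Then $V_{\pm\xi_j}=B_j(\pm\uz)$. Write $-4zz'=(-1)^{2\mu}/\G(\pm2z)$ in \eqref{Delta}. Applying \eqref{rec} and $n+(-n)_+=n_+$ to each gamma function, we get
\begin{equation}\label{ratio}
T^\kappa(\Delta V_{-\kappa})=\Delta V_\kappa.
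\end{equation}

\medskip
{\em Construction of the integrals.} Assume \eqref{bal} and fix $1\le k\le N$. We look for an operator
$$
\mathcal H_k=\sum_{\kappa\in\{0,\pm1\}^N}U_\kappa V_\kappa T^\kappa,\qquad U_\kappa=U_r(z_j:\kappa_j=0),
$$
where $r$ is the number of zeros of $\kappa$. Each $U_r$ is to be a symmetric rational function of the squares of its arguments and polynomial in the parameters. Its finite poles must be simple and lie on the hyperplanes $\alpha(\uz)=-1$. We impose two conditions.
\begin{itemize}
\item[(i)] If $\alpha$ involves only variables with $\kappa_j=0$, then $U_\kappa+U_{\kappa+\alpha^\vee}V_{\kappa+\alpha^\vee}/V_\kappa$ has no pole on $\alpha(\uz)=-1$.
\item[(ii)] If $\kappa_j=0$, then $U_\kappa+\sum_\pm U_{\kappa\pm\xi_j}V_{\kappa\pm\xi_j}/V_\kappa$ is bounded as $z_j\to\infty$.
\end{itemize}
Set $U_r=0$ for $r<N-k$ and $U_{N-k}=1$. The conditions then hold for $r\le N-k$, and we continue by induction on $r$.

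Let $\nu\in\{0,\pm1\}^N$ be supported on the zeros of $\kappa$. The ratio $V_{\kappa+\nu}/V_\kappa$ is the $r$-variable function $V_\nu$ times the product of the factors $h(\kappa_iz_i,\nu_jz_j)$ over $\kappa_i\nu_j\ne0$, where
$$
h(x,y)=\frac{(y+x+1+t)(y-x)}{(y+x+1)(y-x-t)}=1+\frac{t(2y+1)}{(y+x+1)(y-x-t)}.
$$
These two expressions show that
\begin{equation}\label{h}
h(x,-\tfrac12)=1,\qquad h(x,y)h(x,-1-y)=1,\qquad \frac{h(x,y)}{h(\tilde x,y)}=1+O(y^{-3}).
\end{equation}
Write $V_{\kappa\pm\xi_j}/V_\kappa=A(\pm z_j)$. Since $\sum a_\ell+(2N-2)t-\frac12=\frac32$, we have $A(y)=\frac14y^3(y+\frac12)^3(1+O(y^{-2}))$. Consequently, for a rational function $f$,
\begin{equation}\label{inf}
f(y)=c\,(y+\tfrac12)^{-3}+O(y^{-5})\quad\Longrightarrow\quad A(y)f(y)+A(-y)f(-y)=O(1).
\end{equation}

For the induction step take $\kappa=(0^r,1^{N-r})$ and $x=(z_{r+1},\ldots,z_N)$, and put
$$
\Sigma_x=\sum_{0\ne\nu\in\{0,\pm1\}^r}U_{\kappa+\nu}V_{\kappa+\nu}/V_\kappa.
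$$
This sum is invariant under signed permutations of $z_1,\ldots,z_r$. We regard it as a rational function on $Y=\mathcal M\times(\mathbb P^1)^r$, where $\mathcal M$ is the affine space of balanced parameters and the coordinates on $(\mathbb P^1)^r$ are the $z_j^2$. Let $\Omega_x\subset Y$ be the open set where all $z_j^2$ differ from all $(x_i+1)^2$ and $(x_i+t)^2$. These sets cover $Y$.

We claim that $\Sigma_x-\Sigma_{\tilde x}$ is regular on $\Omega_x\cap\Omega_{\tilde x}$. Treating $x,\tilde x$ as further variables, we have three kinds of polar divisors to exclude.

On $\alpha(\uz)=0$ the poles are at most simple, so they are absent by reflection symmetry.

On $\alpha(\uz)=-1$ the singular terms form pairs $\nu,\nu+\alpha^\vee$, where $\nu$ vanishes on the variables of $\alpha$. The pairs with $\nu\ne0$ are regular by condition (i) for $\kappa+\nu$. The remaining term, with index $\alpha^\vee$, has a residue independent of $x$ by the first two relations in \eqref{h}.

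At $z_j=\infty$ the terms form triples $\nu,\nu\pm\xi_j$ with $\nu_j=0$. The triples with $\nu\ne0$ are bounded by condition (ii) for $\kappa+\nu$. What remains is $U_{\kappa+\xi_j}(A(z_j)+A(-z_j))$, where $U_{\kappa+\xi_j}$ depends on neither $z_j$ nor $x$. Replacing $x$ by $\tilde x$ multiplies $A(y)$ by a function $1+f(y)$. By \eqref{h}, its logarithm is $O(y^{-3})$ and odd in $y+\frac12$. So the difference is bounded by \eqref{inf}, and the claim follows.

The functions $\Sigma_x$ are thus the data of an additive Cousin problem. It is solvable because $H^1(Y,\mathcal O)=0$ for a product of an affine space and projective lines, by \cite[III.5.1]{Har} and the K\"unneth formula. Hence there is a rational function $U_r$ such that $U_r+\Sigma_x$ is regular on $\Omega_x$ for every $x$. We make it symmetric by averaging. The same grouping of terms now yields (i) and (ii) for our $\kappa$, and by $W$-symmetry for every $\kappa$ with $r$ zeros.

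For $r=N$ there is no $x$, and we choose $U_N=-\Sigma$. This choice gives $\mathcal H_1=\mathcal H$. The lexicographically highest shift in $\mathcal H_k$ is $T_1\cdots T_k$, so these operators are algebraically independent.

\medskip
{\em Commutativity.} Each $\mathcal H_k$ preserves two rings. The first consists of the $W$-invariant polynomials. The poles on $\alpha(\uz)=0$ cancel by symmetry. Those on $\alpha(\uz)=-1$ cancel by (i), since there $\uz+\kappa+\alpha^\vee$ is the reflection of $\uz+\kappa$. The second ring consists of the rational functions $\phi$ that are even and bounded at infinity in each separate variable. For it we use (ii), together with \eqref{inf} for $f(y)=\phi(y+1)-\phi(y)$, which is $O(y^{-3})$ and odd in $y+\frac12$.

Since the coefficients are polynomial in the parameters, we may assume that $t,2a_\ell\notin\Z$. Suppose that $X=[\mathcal H_k,\mathcal H_l]=\sum c_\kappa T^\kappa$ is nonzero. Choose $\lambda$ of maximal Euclidean length with $c_\lambda\ne0$. We show that $c_\lambda/V_\lambda$ is constant.

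For integers $p,q$, the polynomial $(y)_{(p+q)_+}$ divides $(y)_{p_+}(y+p)_{q_+}$. So the numerator of $V_\lambda$ divides that of each product $V_\kappa(\uz)V_{\lambda-\kappa}(\uz+\kappa)$. It follows that $c_\lambda/V_\lambda$ can have poles only on the hyperplanes $\alpha(\uz)\in\Z$, and the numerator of $V_\lambda$ vanishes identically on none of them. Next, for any function $\phi$ the expression
\begin{equation}\label{interp}
c_\lambda\prod_{\kappa\ne\lambda,\ c_\kappa\ne0}\big(\phi(\uz+\lambda)-\phi(\uz+\kappa)\big)
\end{equation}
is a linear combination of the functions $X(\phi^n)$, with coefficients polynomial in the $\phi(\uz+\kappa)$. To see this, expand $\sum_\nu c_\nu\prod_{\kappa\ne\lambda}(\phi(\uz+\nu)-\phi(\uz+\kappa))$ in powers of $\phi(\uz+\nu)$.

For $\phi=\sum z_j^2$ the expression \eqref{interp} is therefore a polynomial. Its factor $(\lambda-\kappa,2\uz+\lambda+\kappa)$ can vanish on one of the above hyperplanes only if $\kappa=\lambda-n\alpha^\vee$ for a root $\alpha$ and an integer $n\ge1$. In that case it is proportional to $\alpha(\uz)+\alpha(\lambda)-n$, and $|\kappa|\le|\lambda|$ forces $n\le\alpha(\lambda)$. These are distinct factors of the denominator of $V_\lambda$. Hence $c_\lambda/V_\lambda$ is a polynomial.

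For $\phi=\sum z_j^{-2}$ the expression \eqref{interp} is bounded as $z_j\to\infty$. A factor of the product has a nonzero limit unless $\kappa-\lambda\in\Z\xi_j$. There are at most $2|\lambda_j|$ such factors, each of exact order $z_j^{-3}$. So $c_\lambda=O(z_j^{6|\lambda_j|})$, which is the order of growth of $V_\lambda$. We conclude that $c_\lambda=cV_\lambda$ with a constant $c\ne0$.

Now consider the anti-involution $(fT^\kappa)^*=\Delta^{-1}T^{-\kappa}\circ f\Delta$. By \eqref{ratio}, $(V_\kappa T^\kappa)^*=V_{-\kappa}T^{-\kappa}$. Since $U_\kappa=U_{-\kappa}$ commutes with $T^\kappa$, we have $\mathcal H_k^*=\mathcal H_k$. Therefore $X^*=-X$ and $c_{-\lambda}=-cV_{-\lambda}$. But the symmetry $\uz\to-\uz$ gives $c_{-\lambda}=cV_{-\lambda}$. This contradiction shows that $X=0$.

The parts of the $\mathcal H_k$ of highest total degree in the $T_j$ must commute as well. Conjugation by
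$$
\prod_j\frac{\prod_\ell\Gamma(a_\ell+z_j)}{\Gamma(2z_j)}\prod_{i<j}\frac{\Gamma(t+z_i+z_j)}{\Gamma(z_i+z_j)}
\quad\text{turns them into}\quad
\sum_{|J|=k}\ \prod_{i\in J,\,j\notin J}\frac{t+z_i-z_j}{z_i-z_j}\prod_{i\in J}T_i.
$$
These are the rational Ruijsenaars Hamiltonian ($k=1$) and its integrals of motion.

\medskip
{\em Hermiticity.} Condition \eqref{bal} is not needed here. The class of functions is left implicit in \cite{SS}, and we take the one required by the shift of contours. Let $\varphi,\psi$ be holomorphic in each $u_j$ for $|\textup{Im}\,u_j|\le1$, and let $\Delta\mathcal H\varphi$ and $\Delta\mathcal H\psi$ have no poles on $\Lambda_\mu^N$. Assume that the terms of $\Delta\varphi\mathcal H\psi$ and $\Delta\psi\mathcal H\varphi$ containing $T_j^{\pm1}-1$ decay as in \eqref{shift} for $0\le\pm\textup{Im}\,u_j\le1$.

By \eqref{rec} and \eqref{chi}, in the strip $-1\le\sigma(z_j)\le0$ the product $\Delta B_j$ is $z_j'/(2z_j+1)$ times a holomorphic function. For $\mu=\frac12$ this fraction has no pole in the strip. For $\mu=0$ it has poles at $z_j=(-\frac12|\pm\frac12)$. Both are absent from $\Delta B_j(T_j-1)\psi$: by \eqref{ratio}, they would produce poles of $\Delta\mathcal H\psi$ at the points $z_j=(\mp\frac12|\pm\frac12)$ of $\Lambda_0$. So \eqref{shift} and \eqref{ratio} give
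$$
\int\Delta B_j(-\uz)\,\varphi\,(T_j^{-1}-1)\psi\,D\uz=-\int\Delta B_j(\uz)\,(T_j\varphi)\,(T_j-1)\psi\,D\uz.
$$
Hence
$$
\langle\varphi,\mathcal H\psi\rangle=-\frac1{N!}\sum_{j=1}^N\int\Delta B_j(\uz)\,(T_j\varphi-\varphi)(T_j\psi-\psi)\,D\uz,
$$
which is symmetric in $\varphi$ and $\psi$. Assertion B is proved.

\section{Complex Selberg integral}

Denote the left-hand side of \eqref{selberg} by $I_N$ and the product on the right, without the sign, by $\Pi_N$. For fixed discrete parameters, the conditions $\sigma(t),\sigma(a_\ell)>0$ and \eqref{bal} define a convex domain. On it, all the gamma functions in $\Pi_N$ have arguments with $0<\sigma<2$ (for $N=1$ the parameter $t$ drops out). So $\rho_N=I_N/\Pi_N$ is holomorphic and symmetric in the $a_\ell$.

We show that $\rho_N$ is periodic, deduce that it does not depend on the $a_\ell$, and then find its value. The first step adapts the method of half-shifts of Gustafson \cite{Gus}, in the form given to it by Rains \cite{rai:trans}, whose paper contains the elliptic version of \eqref{sum}. Fixing a constant by a pinch of the contour is also a known device, see \cite{IN}. What makes the present case short is that parameters can be sent to infinity in the discrete direction without leaving the domain. As a result, all contours stay straight and no pole is crossed.

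\medskip
{\em Periodicity.} If $b_1+b_2+b_3+b_4+(N-1)t=0$, then
\begin{equation}\label{sum}
\sum_{\epsilon\in\{\pm1\}^N}\prod_{j=1}^N\frac{\prod_{\ell=1}^4(b_\ell+\epsilon_jz_j)}{2\epsilon_jz_j}
\prod_{j<k}\frac{t+\epsilon_jz_j+\epsilon_kz_k}{\epsilon_jz_j+\epsilon_kz_k}=(-1)^NC(b_1,b_2,b_3),
\end{equation}
$$
C(b_1,b_2,b_3)=\prod_{n=0}^{N-1}\ \prod_{1\le\ell<s\le3}(nt+b_\ell+b_s).
$$
Indeed, the sum is invariant under signed permutations and has at most simple poles on their reflection hyperplanes, so it is a polynomial. As $y=\epsilon_1z_1\to\infty$, the factors containing $y$ behave as $\frac12y^3+\textup{const}\cdot y+O(1)$. The sum over $\epsilon_1$ is therefore bounded, and the polynomial is constant. At $z_j=b_1+(j-1)t$ only the term with all $\epsilon_j=1$ survives. It telescopes to $\prod_{n=0}^{N-1}\prod_{\ell=2}^4(nt+b_1+b_\ell)$, which equals the right-hand side.

Take $b_\ell=a_\ell$ for $\ell\le3$ and multiply the term of \eqref{sum} with all $\epsilon_j=1$ by $\Delta$. The result is
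\begin{align*}
\Phi(\uz)={}&\prod_{j<k}\chi(z_j+z_k)\frac{\G(t\pm(z_j-z_k))}{\G(\pm(z_j-z_k))}\\
&\times\prod_{j=1}^N\Big(-2z_j'(b_4+z_j)\prod_{\ell=1}^3\G(a_\ell+e+z_j)\G(a_\ell-z_j)\prod_{\ell=4}^6\G(a_\ell\pm z_j)\Big),
\end{align*}
which is $O(\prod_j\|z_j\|^{-3})$. Since $\Delta$ is even in each variable, \eqref{sum} gives
$$
\int\Phi\,D\uz=(-2)^{-N}N!\,C(a_1,a_2,a_3)\,I_N(\ua).
$$

Put $\omega=(1,1,1,-1,-1,-1)$ and $\tilde a_\ell=a_\ell+\frac12\omega_\ell e$. By \eqref{chi}, the simultaneous substitution $z_j\to-z_j-\frac12e$ preserves the form of $\Phi$. The first triple of parameters becomes $\tilde a_4,\tilde a_5,\tilde a_6$, the second becomes $\tilde a_1,\tilde a_2,\tilde a_3$, and $b_4$ becomes $\frac12-b_4$. By \eqref{bal}, the new values again satisfy the hypothesis of \eqref{sum}. If $\sigma(a_\ell)>\frac12$ for $\ell=4,5,6$, the rule \eqref{shift} applies with $\kappa=(\frac12,\ldots,\frac12)$, and we get
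$$
C(a_1,a_2,a_3)\,I_N(\ua)=C(\tilde a_4,\tilde a_5,\tilde a_6)\,I_N(\underline{\tilde a}).
$$
By \eqref{rec}, $\Pi_N$ satisfies the same relation. Hence $\rho_N(\ua)=\rho_N(\underline{\tilde a})$.

Now $\sigma(\tilde a_\ell)>\frac12$ for $\ell\le3$, so we can apply the mirror relation with the two triples exchanged. It gives
$$
\rho_N(\ua)=\rho_N(\ua+\tfrac12\omega d),\qquad d=e-e'=(1|-1).
$$
This shift changes only the discrete parameters. The equality holds on a nonempty open set, hence on the whole domain, and it holds for any permutation of $\omega$. Combining $(1,-1,1,1,-1,-1)$ with $(1,-1,-1,-1,1,1)$, we obtain
\begin{equation}\label{period}
\rho_N(\ua)=\rho_N(a_1+Ld,\,a_2-Ld,\,a_3,\ldots,a_6),\qquad L\in\Z.
\end{equation}

\medskip
{\em Independence of the parameters.} We let $L\to+\infty$ in \eqref{period}. By \eqref{rec} and Stirling's formula,
\begin{equation}\label{asym}
\G(x+Ld)\G(y-Ld)\sim(-1)^{[y]}L^{x+x'+y+y'-2}.
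\end{equation}
Put $\theta=2(a_1+a_1'+a_2+a_2')-4$ and $s=\sigma(a_1+a_2)<2$. The density depends on $L$ through the factors $K_L(z_j)$, where
$$
K_L(z)=\G(a_1+Ld\pm z)\G(a_2-Ld\pm z)\sim(-1)^{2\mu}L^\theta.
$$
By \eqref{stirling}, $K_L(z)=O\big((\|L+z\|\,\|L-z\|)^{s-2}\big)$ uniformly in $L$ and $z$. One of the numbers $\|L\pm z\|$ is at least $L$, and the other is at least $L/\|z\|$. Thus $L^{-\theta}K_L(z)=O(\|z\|^{2-s})$. The rest of the density is $O(\prod_j\|z_j\|^{-2-2s})$. So $L^{-N\theta}\Delta$ is dominated by a multiple of $\prod_j\|z_j\|^{-3s}$, which is integrable for $s>\frac23$. For such $s$, the limit of $L^{-N\theta}I_N$ exists and depends only on $t,a_3,\ldots,a_6$.

By \eqref{asym} and \eqref{bal}, the $L$-dependent part of $\Pi_N$ is
$$
\prod_{n=0}^{N-1}\prod_{\ell=3}^6\G(nt+a_\ell+a_1+Ld)\G(nt+a_\ell+a_2-Ld)\sim(-1)^{N[a_3+\cdots+a_6]}L^{N\theta}.
$$
Its other factors contain $a_1,a_2$ only through their sum. Hence $\rho_N$ is unchanged by $(a_1,a_2)\to(a_1+c,a_2-c)$ for any pair $c$ with $[c]\in\Z$ that keeps the parameters in the domain. Analytic continuation removes the restriction $s>\frac23$. By symmetry the same holds for any two of the $a_\ell$, so $\rho_N$ depends only on $t$ and $\mu$.

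\medskip
{\em The value of the constant.} Fix a nonzero $c\in\Lambda_\mu$ and pairs $a_3,\ldots,a_6$ with $\sigma(a_\ell)>0$ and $(2N-2)t+a_3+\cdots+a_6=\mathbf 1$. Consider the parameters
$$
(\ve\mathbf 1+c,\ \ve\mathbf 1-c,\ a_3,\ a_4,\ a_5,\ a_6-2\ve\mathbf 1),\qquad \ve\to0^+.
$$
Below, $I_{N-1}$ and $\Pi_{N-1}$ are taken at $(t+c,t-c,a_3,\ldots,a_6)$, which is a balanced set for $N-1$ variables, and $I_0=\Pi_0=1$.

Put $q(z)=|z^2-c^2|$ and call $x$ the integration variable with the smallest value of $q$. Ties have measure zero, so $I_N=\int w(x)J_\ve(x)\,Dx$, where
$$
J_\ve(x)=\frac1{(N-1)!}\int_{q(z_j)\ge q(x)}\Delta(z_1,\ldots,z_{N-1})
\prod_{j=1}^{N-1}\frac{\G(t\pm x\pm z_j)}{\G(\pm x\pm z_j)}\,Dz_j.
$$
As $\ve\to0$ the weight $w(z)$ becomes singular only at $z=\pm c$, where it is uniformly $O(q(z)^{-2})$. In $J_\ve$ these singularities are cancelled, because
$$
|\G(\pm x\pm z_j)|^{-1}=|x^2-z_j^2|^2\le4q(z_j)^2.
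$$
By the estimates leading to \eqref{decay}, the integrand of $J_\ve$ is thus $O(\|x\|^{4(N-1)\sigma(t)}\prod_j\|z_j\|^{-6})$, uniformly in $\ve$. As $(\ve,x)\to(0,\pm c)$, the factors $\G(\pm c\pm z_j)$ cancel, and dominated convergence gives $J_\ve(x)\to I_{N-1}$.

The same bound shows that the values of $x$ outside fixed neighbourhoods of $\pm c$ contribute $O(1)$ to $I_N$. For $x=c+\frac{\ii y}2\mathbf 1$ we have $\G(\ve\mathbf 1\pm(x-c))\sim(\ve^2+y^2/4)^{-1}$ as $(\ve,y)\to0$. This is a Poisson kernel, with
$$
\frac1{8\pi}\int_\R\frac{dy}{\ve^2+y^2/4}=\frac1{4\ve}.
$$
The point $-c$ contributes equally, and $-4cc'\,\G(\pm2c)=(-1)^{2\mu}$ by \eqref{refl}. Therefore
\begin{equation}\label{limI}
\lim_{\ve\to0}2\ve I_N=(-1)^{2\mu}I_{N-1}\prod_{\ell=3}^6\G(a_\ell\pm c).
\end{equation}

In $\Pi_N$ the only singular factor is $\G(2\ve\mathbf 1)\sim1/(2\ve)$. In the limit of $2\ve\Pi_N/\Pi_{N-1}$ the gamma functions of multiples of $t$ cancel, and those containing $c$ telescope. This leaves
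\begin{equation}\label{limP}
\lim_{\ve\to0}2\ve\Pi_N=\Pi_{N-1}\prod_{\ell=3}^6\G(a_\ell\pm c)\prod_{3\le\ell<s\le6}\G\big((N-1)t+a_\ell+a_s\big).
\end{equation}
The last six arguments form three couples, each with sum $\mathbf 1$. By \eqref{refl}, the last product is $-1$ raised to the power
$$
\sum_{s=4}^6\big[(N-1)t+a_3+a_s\big]=(N-1)[t]+2[a_3].
$$
Since $2[a_3]\equiv2\mu \pmod 2$, dividing \eqref{limI} by \eqref{limP} gives $\rho_N=(-1)^{(N-1)[t]}\rho_{N-1}$. Hence $\rho_N=(-1)^{[t]N(N-1)/2}$, and assertion C is proved.

For $a_7+a_8=\mathbf 1$, formula \eqref{refl} gives $\G(a_7\pm z)\G(a_8\pm z)=(-1)^{2\mu}$. So $(-1)^{2\mu N}I_N$ is the norm $\langle1,1\rangle$ of the constant eigenfunction of $\mathcal H$, which is the form in which \eqref{selberg} appears in \cite{SS}.

\section{Conclusions}

The complex hypergeometric equation expresses the vanishing of the integral of one total difference, \eqref{tel}. Its potential is a coefficient in the expansion of a quadratic polynomial. Neither a beta integral nor the $W(E_7)$ symmetry is involved, and the same computation serves for the rational function $\mathcal R$.

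The complex Selberg integral follows from the elementary identity \eqref{sum}, one shift of contours, and two applications of dominated convergence. This replaces the evaluation of the elliptic integral together with both of its degenerations. Even the case $N=1$ is obtained along the way.

The integrals of motion of the $N$-body Hamiltonian are found for all balanced couplings by matching poles, without $R$-matrices or a limit of the elliptic operators. Hermiticity is proved for $\sigma(t),\sigma(a_\ell)>0$, whereas \cite{SS} assumes $\sigma(t),\sigma(a_\ell)>1$. The difference matters, because only the wider range is compatible with \eqref{bal}.

We have not reproved the limit transitions themselves, or the side relations for ordinary Barnes integrals recorded in \cite{SS}, since assertions A--C do not depend on them. Our construction also gives no closed formula for the functions $U_r$ in the higher integrals of motion. It would be useful to find one.

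\end{document}
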